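\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{How many overtones does it take to hear your location?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wyman and Xi proved that, for a residual set of metrics on a closed manifold, the pointwise counting function $N_x$ determines the point $x$. We show that in dimension $n\geq2$ any $2n+1$ prescribed modes suffice, for an open and dense set of metrics, and that $2n$ modes do not. The positive result also holds with boundary, within each conformal class, and for Euclidean domains with Dirichlet or Neumann conditions. Thus its first five modes reveal where a generic planar drum is struck.

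When all modes are heard, the exceptional set has infinite codimension. This remains true, up to symmetry, among the metrics or domains invariant under any given finite group.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n\ge2$, with interior $M^\circ$. If $\partial M\neq\emptyset$, fix either the Dirichlet or the Neumann condition. Let $0<\lambda_1\le\lambda_2\le\cdots$ be the positive frequencies, with real orthonormal eigenfunctions
\[
-\Delta_g e_j=\lambda_j^2e_j .
\]
The pointwise counting function is
\[
N_x(\lambda)=\sum_{\lambda_j\le\lambda}e_j(x)^2 .
\]
We omit the constant eigenfunction, if there is one, since its contribution does not depend on $x$. The jump of $N_x$ at a simple frequency $\lambda_j$ is $e_j(x)^2$, the loudness of the $j$th mode when $M$ is struck at $x$.

Wyman and Xi \cite{WX} asked whether $N_x$ determines $x\in M^\circ$ up to isometry, a problem they call \emph{echolocation}. Their main result \cite[Theorem 1.3]{WX} is that on a closed manifold, $x\mapsto N_x$ is injective for a residual set of smooth metrics. The proof uses infinitely many values of the wave kernel. They expect that $2n+1$ audible quantities should generically embed $M$ \cite[Question 7.4]{WX}.

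Some genericity assumption is now known to be necessary. Dixon, Miah, Safronov, Snyder, Vakaryuk and Wyman \cite{DMS} found that echolocation fails on the $30$--$60$--$90$ triangle. Fan, Kong and Xi \cite{FKX} then found counterexamples on closed hyperbolic surfaces and on lens spaces. On the positive side there are results for special geometries, such as \cite{DMS,WWX}, but to our knowledge the generic theorem of \cite{WX} has not been improved. That theorem leaves the following open.

\begin{question}\label{q}
How many modes are needed for generic echolocation? Is echolocation stable under perturbation? Does it hold for a generic drum, that is, for a domain in Euclidean space?
\end{question}

We answer Question \ref{q} in three families at once. Let $\cP$ be one of the following spaces, with the $C^\infty$ topology.
\begin{enumerate}
\item[(a)] All Riemannian metrics on $M$. Here we put $U=M$.
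\item[(b)] The metrics $e^{2f}g_0$, where $g_0$ is fixed and $f\in C^\infty(M)$ vanishes outside a fixed nonempty open set $U\subset M$.
\item[(c)] For $M\subset\R^n$ the closure of a smooth bounded domain, the embeddings $p:M\to\R^n$ that equal the identity outside a fixed relatively open set $U$ meeting $\partial M$. We identify $p$ with the domain $p(M)$, and give $M$ the pulled-back Euclidean metric.
\end{enumerate}
Taking $U=M$ gives a full conformal class in (b), and all smooth domains diffeomorphic to $M$ in (c). For a finite set $J$ of positive integers, put
\[
\Psi_J(x)=\big(e_j(x)^2\big)_{j\in J}.
\]

\begin{theorem}\label{thm:main}
Let $|J|\ge 2n+1$. There is an open dense subset of $\cP$ on which the frequencies $\lambda_j$, $j\in J$, are simple and $\Psi_J$ is injective on $M^\circ$. If $M$ is closed, the subset can be chosen so that $\Psi_J$ is a smooth embedding.
\end{theorem}

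In particular, the restriction of $N_x$ to $[0,\lambda_{2n+1}]$ determines $x$ on an open dense subset of $\cP$. To achieve this for a given drum, it is enough to move an arbitrarily small piece of its rim by an arbitrarily small amount.

The remaining results involve symmetry. We say that a finite group $G$ \emph{acts on $\cP$} if it acts smoothly and effectively on $M$ and preserves $U$. In (b) we also require it to preserve $g_0$, and in (c) to act by Euclidean isometries. We write $\cP^G$ for the set of invariant metrics, or of equivariant embeddings.

The number $2n+1$ is optimal for every choice of modes.

\begin{theorem}\label{thm:sharp}
Let $|J|=2n$. Let $\mathcal F_J\subset\cP$ be the set on which the $\lambda_j$, $j\in J$, are simple and $\Psi_J$ is not injective on $M^\circ$.
\begin{enumerate}
\item If $U=M$ and a group $G$ of order two acts on $\cP$, then every element of $\cP^G$ is a limit of interior points of $\mathcal F_J$.
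\item For every closed $M$, the set $\mathcal F_J$ has nonempty interior in the space of all metrics.
\end{enumerate}
\end{theorem}

For example, any four prescribed modes fail on a nonempty open set of planar drums arbitrarily close to the disk.

If all modes are heard, failure is much rarer than meagerness alone would imply. We define infinite codimension in Section \ref{sec:codim}. A set of infinite codimension is meager, and it is missed by a generic family with any finite number of parameters.

\begin{theorem}\label{thm:codim}
Let a finite group $G$, possibly trivial, act on $\cP$. Outside a subset of $\cP^G$ of infinite codimension,
\[
N_x=N_y\iff y\in Gx\qquad\text{for all }x,y\in M^\circ .
\]
If $G$ is trivial, the exceptional set is also nowhere dense.
\end{theorem}

\begin{remark}
Generic properties of eigenfunctions go back to Uhlenbeck \cite{Uh}. Agrachev, Da Ponte, Lerario and Testa \cite{ADLT} recently showed that, for general metric variations on a closed manifold, a single eigenfunction has every scale-invariant generic property of smooth functions. Payne and Zhao \cite{PZ} treat the boundary behavior of single eigenfunctions of generic domains. Theorem \ref{thm:main} requires joint control of several eigenfunctions. Embeddings by a number of eigenfunctions that depends on the geometry are studied in \cite{Ba,Po}, and generic spectra in the presence of a finite group in \cite{Ze,Pe}.
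\end{remark}

The proofs rest on Lemma \ref{lem:key}, an independence statement for products of solutions with different eigenvalues. Related results for products of eigenfunctions are due to Privat and Sigalotti \cite{PS} and to F\"urst, Hekkelman and Leimbach \cite{FHL}. We need singular solutions as well, and independence on small open sets.

Our method is Henry's \cite{He}. An identity that persists under perturbation can be differentiated, and the result can be tested on rapidly oscillating perturbations. Oscillatory testing is also used in \cite{WX}. The new step is to show that such an identity reproduces itself with each term multiplied by its eigenvalue. Iteration then separates the eigenvalues.

\subsection{Structure of the paper}
Section \ref{sec:codim} defines codimension. Section \ref{sec:var} computes first variations, states Lemma \ref{lem:key}, and derives a counting principle from it. Theorems \ref{thm:main} and \ref{thm:codim} are proved in Section \ref{sec:main}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. The proof of Lemma \ref{lem:key} occupies Section \ref{sec:key}. Section \ref{sec:further} lists what remains open.

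\section{Sets of high codimension}\label{sec:codim}

Each $\cP^G$ is an open subset of a closed affine subspace of a separable Fr\'echet space, where in (b) we use $f$ as the coordinate. It is therefore a second countable Baire space. A map is called $C^1$ if it and its directional derivative are jointly continuous.

\begin{definition}\label{def:codim}
A set $A\subset\cP^G$ has \emph{codimension at least $d$} if it is covered by countably many sets of the form
\[
\{p: F(p,\theta)=0\text{ for some $\theta$ with }(p,\theta)\in O\},
\]
where $O\subset\cP^G\times\R^s$ is open, $F:O\to\R^{s+d}$ is $C^1$, and $d_pF$ is onto at every point of $O$. It has \emph{infinite codimension} if this holds for every $d$.
\end{definition}

These conditions are preserved by countable unions. By second countability they can be checked locally. Suppose that every point of a set $Z\subset\cP^G\times\R^s$ has a neighborhood carrying a $C^1$ map to $\R^{s+d}$ which vanishes on $Z$ and whose $p$-derivative is onto at that point. Then the projection of $Z$ has codimension at least $d$.

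\begin{lemma}\label{lem:sard}
Let $A$ have codimension at least $d\geq1$, and let $Q$ be a compact manifold with $\dim Q<d$. The smooth maps $Q\to\cP^G$ that meet $A$ form a meager set. In particular, $A$ is meager.
\end{lemma}

\begin{proof}
Take $F$ as in the definition and suppose $F(f_0(t_0),\theta_0)=0$. Choose a space $V$ of directions, of dimension $s+d$, on which $d_pF$ is invertible there. This persists for $f$ in a neighborhood $\mathcal U$ of $f_0$ and $(t,\theta)$ near a compact neighborhood $C$ of $(t_0,\theta_0)$.

The set of $f\in\mathcal U$ for which $F(f(t),\theta)$ has a zero in $C$ is closed in $\mathcal U$. For each $f\in\mathcal U$, the solutions $(v,t,\theta)$ of $F(f(t)+v,\theta)=0$, with $v\in V$ small and $(t,\theta)$ near $C$, form a $C^1$ manifold of dimension $\dim Q+s<\dim V$. Its projection to $V$ has measure zero. So the closed set has empty interior. Countably many products $\mathcal U\times C$ cover all the zeros.
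\end{proof}

\section{Waves and their variations}\label{sec:var}

We regard $p\in\cP$ as a metric $g_p$ on the fixed manifold $M$. Write $L=L_p=-\Delta_{g_p}$, and let $\cD_p$ be the space of smooth functions satisfying the boundary condition. We call (a) and (b) the \emph{metric case}. We divide (c) into the \emph{Dirichlet case} and the \emph{Neumann case}.

Put $\Gamma=U\cap M^\circ$ in the metric case and $\Gamma=U\cap\partial M$ otherwise. Let $m=\dim\Gamma$, let $\gamma$ be the metric induced on $\Gamma$, and let $\nu$ be the outward unit normal. The \emph{trace} of a function $v$ is $\partial_\nu v|_\Gamma$ in the Dirichlet case and $v|_\Gamma$ in the other two.

A nontrivial isometry cannot fix an open subset of $M$ or of $\partial M$ pointwise. So the points of $\Gamma$ with trivial stabilizer in $G$ form a dense open set. Fix a countable base of this set by coordinate balls whose $G$-translates have pairwise disjoint compact closures in $\Gamma$, not covering $M$. We call these balls \emph{patches}. A patch \emph{avoids} a set if the closures of its translates are disjoint from that set. Every finite set is avoided by some patch.

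We use two standard facts. First, inverses of regular elliptic boundary problems depend smoothly on the coefficients. So do spectral projections onto isolated clusters of eigenvalues, and Green's kernels off the diagonal, up to the boundary. Second, a solution of $(L-\mu)v=0$ on a connected set is zero if it vanishes on an open subset, or if its Cauchy data vanish on an open piece of the boundary \cite{Ar}.

\subsection{Waves}

A \emph{point functional} $\ell$ is a real linear combination of derivatives of order at most two at finitely many points of $M$, called its \emph{poles}.

\begin{definition}
Let $\mu>0$. A \emph{$\mu$-wave with source $\ell$} is a continuous real linear functional $v$ on $C^\infty(M)$ such that
\[
v\big((L-\mu)\psi\big)=\ell(\psi)\qquad\text{for all }\psi\in\cD_p .
\]
\end{definition}

An eigenfunction, acting by integration, is a wave with source $0$. If $\ell$ annihilates $\ker(L-\mu)$, then composing $\ell$ with the reduced resolvent gives a wave with source $\ell$ that also annihilates $\ker(L-\mu)$. We call it the \emph{reduced wave} of $\ell$.

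Waves can be described by finitely many parameters. Given $\phi_1,\dots,\phi_r\in C_c^\infty(M^\circ)$, put
\[
\Pi f=\sum_i\phi_i\int_M f\phi_i\,dV_p .
\]
We can make $L-\mu+\Pi$ invertible with the $\phi_i$ supported in any prescribed open set. Indeed, by unique continuation we can choose them so that $\Pi$ is positive definite as a form on $\ker(L-\mu)$, and then multiply them by a small constant. Invertibility is an open condition, so the $\phi_i$ can be taken from a fixed countable collection.

Let $K$ be the inverse and $K(x,z)$ its symmetric kernel. Applying the definition to $\psi=Kf$ shows that, away from the poles, a wave is integration against the smooth function
\begin{equation}\label{eq:param}
v(z)=\ell\big(K(\cdot,z)\big)+\sum_i s_iK\phi_i(z),\qquad s_i=v(\phi_i).
\end{equation}
This function satisfies $(L-\mu)v=0$ and the boundary condition there.

We call $\ell$ \emph{effective} if $\ell(\psi)\ne0$ for some $\psi\in\cD_p$ such that $(L-\mu)\psi$ vanishes to infinite order at the poles. By the formal Cauchy problem and Borel's lemma, such a $\psi$ can be given arbitrary $1$-jets at interior poles. At boundary poles, the jet along $\partial M$ of its free Cauchy datum ($\partial_\nu\psi$ for the Dirichlet condition, $\psi$ for the Neumann condition) is also arbitrary.

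\begin{lemma}\label{lem:ucp}
Let $v$ be a nonzero eigenfunction or a wave with effective source. Then the trace of $v$ does not vanish identically on any nonempty open subset of $\Gamma$ free of poles.
\end{lemma}

\begin{proof}
The complement of the poles is connected, since $n\ge2$. If the trace vanished on an open set, unique continuation would show that $v$ is supported at the poles. Then $v$ would annihilate every function that is flat at the poles, contrary to the hypothesis.
\end{proof}

\subsection{First variations}

To $h\in C_c^\infty(\Gamma)$ we associate a direction in $\cP$, and we write $\delta$ for the derivative in this direction. In the metric case, $\delta g=2hg$. In (c), $\delta p$ is a vector field with boundary values $h\nu$, supported in a thin collar over $\supp h$. If $p\in\cP^G$ and $h$ is invariant, we choose this direction tangent to $\cP^G$.

Suppose that $v$ depends on $p$, and that near $\supp h$ it solves $(L_p-\mu)v=0$ with the boundary condition, for a fixed $\mu$. Let $a$ be its trace. In the metric case put $\dot v=\delta v$. The formula $\Delta_{e^{2h}g}=e^{-2h}(\Delta_g+(n-2)\langle dh,d\,\cdot\,\rangle)$ gives
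\begin{equation}\label{eq:lin1}
(L-\mu)\dot v=2\mu hv+(n-2)\langle dh,dv\rangle .
\end{equation}
In (c) put $\dot v=\delta v-\delta p\cdot\nabla v$. We differentiate the boundary condition, using $\delta\nu=-\nabla_\gamma h$ and $\Delta=\partial_\nu^2+H\partial_\nu+\Delta_\gamma$, where $H$ is the sum of the principal curvatures. This gives $(L-\mu)\dot v=0$ and, on the boundary,
\begin{equation}\label{eq:lin2}
\dot v=-ha\quad\text{(Dirichlet)},\qquad
\partial_\nu\dot v=\dv_\gamma(h\nabla_\gamma a)+\mu ha\quad\text{(Neumann)}.
\end{equation}
For functions $a,b$ on $\Gamma$, define
\[
B_\mu(a,b)=\begin{cases}
n\mu ab-(n-2)\langle da,db\rangle&\text{in the metric case},\\
ab&\text{in the Dirichlet case},\\
\mu ab-\langle da,db\rangle&\text{in the Neumann case}.
\end{cases}
\]

\begin{lemma}\label{lem:first}
Let $\mu>0$ be an eigenvalue of $L_{p_0}$. Let $v(p)$ be a smooth family of unit vectors in the spectral subspace of the cluster into which $\mu$ splits, and let $a$ be the trace of $v(p_0)$. Then at $p_0$,
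\[
\delta\langle L_pv,v\rangle_p=-\int_\Gamma hB_\mu(a,a).
\]
Suppose in addition that $\mu$ is simple, that $\ell(v(p_0))=0$, and that the poles of $\ell$ lie off $\supp h$. If $b$ is the trace of the reduced wave of $\ell$, then
\[
\delta\,\ell(v)=\int_\Gamma hB_\mu(a,b).
\]
\end{lemma}

\begin{proof}
The function $r(p)=(L_p-\mu)v(p)$ lies in the spectral subspace and vanishes at $p_0$. So $\delta r\in\ker(L-\mu)$. Equations \eqref{eq:lin1} and \eqref{eq:lin2} hold with $\delta r$ added to the right side of the interior equation.

Let $u$ be any $\mu$-wave, with source $\ell$, trace $b$, and no poles on $\supp h$. We claim that
\[
\ell(\dot v)=u(\delta r)+\int_\Gamma hB_\mu(a,b).
\]
In the metric case, apply $u$ to \eqref{eq:lin1} and integrate the term containing $dh$ by parts. In (c), write $\dot v=\psi+\eta$, where $\psi\in\cD_p$ and $\eta$ is supported near $\supp h$. Then
\[
\ell(\dot v)=u(\delta r)-\int_M u\,(L-\mu)\eta=u(\delta r)+\int_{\partial M}(u\,\partial_\nu\eta-\eta\,\partial_\nu u),
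\]
and \eqref{eq:lin2} gives the claim. Now take $u=v(p_0)$ for the first formula and the reduced wave for the second.
\end{proof}

\subsection{Independence}

The following is the main analytic step. We defer its proof to Section \ref{sec:key}.

\begin{lemma}\label{lem:key}
There is a set $\cN\subset\cP^G$ of infinite codimension such that every $p\in\cP^G\setminus\cN$ has the following property. For $1\le j\le k$, let $a_j$ and $b_j$ be the traces of two $\mu_j$-waves, and let $\Gamma_0$ be a patch avoiding all their poles. If
\[
\sum_jB_{\mu_j}(a_j,b_j)=0\quad\text{on }\Gamma_0,
\]
then for every $\mu$,
\[
\sum_{\mu_j=\mu}a_jb_j=0\quad\text{and}\quad\sum_{\mu_j=\mu}\langle da_j,db_j\rangle=0\quad\text{on }\Gamma_0 .
\]
\end{lemma}

The waves in this lemma need not be $G$-invariant.

\begin{corollary}\label{cor:indep}
Let $p\in\cP^G\setminus\cN$, and let $\mu_1,\dots,\mu_k$ be distinct positive eigenvalues. For each $i$, let $\beta_i$ be a function of one of the following types.
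\begin{enumerate}
\item[(i)] $B_{\mu_i}(a,b)$, where $a$ is the trace of a nonzero $\mu_i$-eigenfunction and $b$ is the trace of a $\mu_i$-wave with effective source.
\item[(ii)] $B_{\mu_i}(a,a)-\frac1d\sum_{l=1}^dB_{\mu_i}(f_l,f_l)$, where $d\geq1$ and $a,f_1,\dots,f_d$ are the traces of linearly independent $\mu_i$-eigenfunctions.
\end{enumerate}
Then the $\beta_i$ are linearly independent on every patch avoiding the poles.
\end{corollary}

\begin{proof}
Suppose $\sum c_i\beta_i=0$ on the patch, with some $c_i\ne0$, and apply Lemma \ref{lem:key} with $\mu=\mu_i$. For type (i) we get $ab=0$, contrary to Lemma \ref{lem:ucp}.

For type (ii), write $f=(f_1,\dots,f_d)/\sqrt d$. We get $a^2=|f|^2$ and $|da|^2=|df|^2$. On a ball where $a\neq0$, write $f=aq$ with $|q|=1$. Then $|df|^2=|da|^2+a^2|dq|^2$, so $q$ is constant. Hence $f_1$ is a constant multiple of $a$ on the ball, again contrary to Lemma \ref{lem:ucp}.
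\end{proof}

\subsection{A counting principle}

Let $\Theta$ be a finite-dimensional manifold. Let $\ell_1,\dots,\ell_k$ be point functionals whose poles depend smoothly on $\theta\in\Theta$ and whose coefficients depend smoothly on $(p,\theta)$. We assume that the coefficients depend on $p$ only through a jet of $g_p$ at the poles.

\begin{proposition}\label{prop:count}
Let $A$ be the set of $p\in\cP^G$ for which there are $\theta\in\Theta$ and distinct positive eigenvalues $\mu_1,\dots,\mu_k$, with unit eigenfunctions $v_1,\dots,v_k$, such that for each $i$ one of the following holds.
\begin{enumerate}
\item[(i)] $\mu_i$ is simple, $v_i$ and $\ell_i$ are $G$-invariant, $\ell_i$ is effective, and $\ell_i(v_i)=0$.
\item[(ii)] $\mu_i$ is multiple and the line $\R v_i$ is $G$-invariant.
\end{enumerate}
Then $A$ has codimension at least $k-\dim\Theta$.
\end{proposition}

\begin{proof}
We may discard $\cN$. There are countably many possibilities for the index sets $\{j:\lambda_j^2=\mu_i\}$, so we may fix them. Let $Z$ be the resulting set of pairs $(p,\theta)$, and take $(p_0,\theta_0)\in Z$.

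In case (i), continue $v_i$ to a smooth family of unit eigenfunctions and put $F_i=\ell_i(v_i)$. In case (ii), complete $v_i$ to an orthonormal basis $v_i,w_1,\dots,w_d$ of the eigenspace. Continue it to a smooth orthonormal frame of the spectral subspace of the cluster, and put
\[
F_i=\langle L_pv_i,v_i\rangle_p-\frac1d\sum_l\langle L_pw_l,w_l\rangle_p .
\]
Then $F=(F_1,\dots,F_k)$ vanishes on $Z$ near $(p_0,\theta_0)$.

Choose a patch $\Gamma_0$ avoiding the poles, and let $h$ be the sum of the $G$-translates of $h_0\in C_c^\infty(\Gamma_0)$. By Lemma \ref{lem:first}, $\delta F_i=\pm\int h\beta_i$, where $\beta_i$ has the corresponding type in Corollary \ref{cor:indep}. Each $\beta_i$ is $G$-invariant: in case (i) the reduced wave is invariant, and in case (ii) $G$ acts orthogonally on the span of the $w_l$. So $\delta F_i=\pm|G|\int_{\Gamma_0}h_0\beta_i$. By the corollary, $d_pF$ is onto at $(p_0,\theta_0)$.
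\end{proof}

Take $k=1$ and let $\Theta$ be a point. If $|G|\le2$, every eigenspace contains an invariant line. So we recover the fact that
\begin{equation}\label{eq:simple}
\text{for $|G|\le2$, the spectrum is simple on a residual subset of $\cP^G$.}
\end{equation}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:codim}}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:main}}

Here $G$ is trivial. Let $\mathcal S$ be the set on which some $\lambda_j$, $j\in J$, is multiple. It is closed, and it is meager by \eqref{eq:simple}. We show that the closure of $\mathcal F_J$, defined as in Theorem \ref{thm:sharp}, is meager. Since $\cP$ is a Baire space, the complement of $\mathcal S\cup\overline{\mathcal F_J}$ is then open and dense.

Let $p_i\in\mathcal F_J$ converge to $p\notin\mathcal S$. With suitable signs, the eigenfunctions $e_j^{(i)}$, $j\in J$, converge in $C^\infty(M)$ to $e_j$. After passing to a subsequence, we have points $x_i\neq y_i$ in $M^\circ$, converging to $x,y\in M$, and fixed signs $\eps_j$ such that
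\begin{equation}\label{eq:pair}
e_j^{(i)}(x_i)=\eps_je_j^{(i)}(y_i),\qquad j\in J.
\end{equation}
We claim that $\ell_j(e_j)=0$ for all $j\in J$, where the $\ell_j$ are effective and belong to one of finitely many families with at most $2n$ parameters. Proposition \ref{prop:count} and Lemma \ref{lem:sard} then place $p$ in a meager set $\mathcal B$, as required.

Near $\partial M$ we use the boundary normal coordinates $(z,t)$ of $g_{p_i}$, which converge smoothly to those of $g_p$. Write $x_i=(z_i,t_i)$ and $y_i=(z_i',t_i')$ when these points are near $\partial M$. We pass to further subsequences as needed. Under the Dirichlet condition we write $e_j^{(i)}=tf_j^{(i)}$; the $f_j^{(i)}$ converge smoothly to a function $f_j$ with boundary values $\partial_te_j$.

\emph{Case 1: $x\ne y$, and neither is a boundary point with Dirichlet condition.} Take $\ell_j\psi=\psi(x)-\eps_j\psi(y)$. There are at most $2n$ parameters.

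\emph{Case 2: $x=y\in M^\circ$.} If $\eps_j=-1$, then $e_j(x)=0$. If $\eps_j=1$, we divide by $|x_i-y_i|$ and obtain $Xe_j(x)=0$, where $X$ is a limiting direction independent of $j$. There are $2n-1$ parameters.

\emph{Case 3: Dirichlet condition, $x\in M^\circ$ and $y\in\partial M$, or the reverse.} Every $e_j$ vanishes at the interior point. There are $n$ parameters.

\emph{Case 4: Dirichlet condition, $x\neq y$ both in $\partial M$.} Dividing \eqref{eq:pair} by $|(t_i,t_i')|$ gives
\[
\alpha\,\partial_te_j(x)-\eps_j\alpha'\,\partial_te_j(y)=0
\]
for a unit vector $(\alpha,\alpha')$. There are $2n-1$ parameters.

\emph{Case 5: Dirichlet condition, $x=y\in\partial M$.} If $\eps_j=-1$, dividing by $t_i+t_i'$ gives $\partial_te_j(x)=0$. If $\eps_j=1$, then
\[
(t_i-t_i')f_j^{(i)}(x_i)+t_i'\big(f_j^{(i)}(x_i)-f_j^{(i)}(y_i)\big)=0 .
\]
Divide by the length of the nonzero vector $(t_i-t_i',\,t_i'(z_i-z_i'))$, and let $(c,X)$ be its limiting direction. The normal increment of $f_j^{(i)}$ contributes $O(t_i'|t_i-t_i'|)$, which is negligible. Hence $(c+X)\partial_te_j(x)=0$, with $X$ tangent to $\partial M$. There are $2n-2$ parameters.

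\emph{Case 6: Neumann condition, $x=y\in\partial M$.} If $\eps_j=-1$, then $e_j(x)=0$. Suppose $\eps_j=1$. Since $\partial_te_j^{(i)}=0$ at $t=0$, the functions $e_j^{(i)}$ are $C^1$ in the variables $(z,t^2)$ and converge in that topology. Dividing by the distance between $x_i$ and $y_i$ in these variables gives
\[
\big(X+\tfrac c2\partial_t^2\big)e_j(x)=0
\]
for a unit vector $(c,X)$. There are $2n-2$ parameters.

In Cases 1--5 the functionals are nonzero and involve only freely prescribable data, so they are effective. In Case 6, on formal solutions, $X+\frac c2\partial_t^2$ acts on the boundary values as $X-\frac c2(\Delta_{\partial M}+\lambda_j^2)$. This is a nonzero functional on jets, because $\dim\partial M\ge1$. The claim follows.

Finally, let $M$ be closed. If $d\Psi_J(x)X=0$ with $X\ne0$, then for each $j\in J$ either $e_j(x)=0$ or $Xe_j(x)=0$. This is a system as in Case 2. So $\Psi_J$ is an injective immersion, and hence an embedding, for $p\notin\mathcal S\cup\mathcal B$. Being an embedding is an open condition on $\cP\setminus\mathcal S$. \qed

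\subsection{Proof of Theorem \ref{thm:codim}}

If $y\in Gx$, then $N_x=N_y$. Suppose that $N_x=N_y$ and $y\notin Gx$, and fix any $k$. The invariant functions form an infinite-dimensional space. So there are $k$ distinct positive eigenvalues $\mu_i$ with invariant eigenfunctions $v_i$.

If $\mu_i$ is multiple, alternative (ii) of Proposition \ref{prop:count} holds. If it is simple, then $v_i(x)=\eps_iv_i(y)$ for some sign $\eps_i$. Alternative (i) then holds with
\[
\ell_i\psi=\sum_{\sigma\in G}\big(\psi(\sigma x)-\eps_i\psi(\sigma y)\big),
\]
which is effective because the two orbits are disjoint. The pair $(x,y)$ ranges over an open subset of $M^\circ\times M^\circ$, and there are finitely many choices of signs. So the exceptional set has codimension at least $k-2n$ for every $k$. For trivial $G$, it is nowhere dense by Theorem \ref{thm:main}. \qed

\begin{remark}
The same argument locates several sources at once. Let $G$ be trivial, and let $f\ne\pm f'$ be real measures supported on a common set of $s$ interior points. Suppose that the sums $\sum_{\lambda_j\le\lambda}f(e_j)^2$ and $\sum_{\lambda_j\le\lambda}f'(e_j)^2$ agree for all $\lambda$. Proposition \ref{prop:count} applies with $\ell_i=f-\eps_if'$ and $\dim\Theta=s(n+2)$, for every $k$. Hence, outside a set of infinite codimension, this sum determines every finitely supported measure on $M^\circ$ up to sign. In particular, the two-point problem \cite[Question 7.3]{WX} has a positive answer generically.
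\end{remark}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

\subsection{Near a symmetric shape}

Let $G=\{1,\sigma\}$. By \eqref{eq:simple}, the elements $p\in\cP^G\setminus\cN$ with simple spectrum are dense in $\cP^G$. Fix one, so that $e_j\circ\sigma=\eps_je_j$ with $\eps_j=\pm1$. Choose $x\in M^\circ$ such that $y=\sigma x\ne x$ and $e_j(x)\neq0$ for all $j\in J$. On a neighborhood of $p$ in the full family $\cP$, define
\[
\Phi=\left(\frac{e_j(y)}{e_j(x)},\ \frac{de_j(x)}{e_j(x)},\ \frac{de_j(y)}{e_j(x)}\right)_{j\in J}\in\R^{2n(2n+1)} .
\]

We claim that $d\Phi$ is onto at $p$. A nontrivial linear combination of the components with index $j$ has the form $\kappa(e_j)/e_j(x)$, where $\kappa$ is not a multiple of evaluation at $x$. Its derivative is $\ell_j(\delta e_j)/e_j(x)$, where
\[
\ell_j\psi=\kappa(\psi)-\frac{\kappa(e_j)}{e_j(x)}\,\psi(x).
\]
This functional is nonzero, has order at most one, and annihilates $e_j$. In particular it is effective. Now let $h$ range over functions supported in one patch avoiding $x$ and $y$. Lemma \ref{lem:first} and Corollary \ref{cor:indep} show that no nontrivial combination of the components of $\Phi$ has zero derivative. This proves the claim.

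Thus $\Phi$ maps every neighborhood of $p$ onto a neighborhood of $\Phi(p)$. Invertible matrices are dense. So there is $p'$ arbitrarily close to $p$ for which $e_j(x)=\eps_je_j(y)$ for all $j\in J$, and for which the $2n\times2n$ matrix with rows $(de_j(x),-\eps_jde_j(y))$ is invertible. For $p'$, the map
\begin{equation}\label{eq:zero}
(x',y')\longmapsto\big(e_j(x')-\eps_je_j(y')\big)_{j\in J}
\end{equation}
has a nondegenerate zero off the diagonal. Such a zero survives $C^1$-small perturbations of the map, so $p'$ is an interior point of $\mathcal F_J$. This proves (1).

\subsection{An arbitrary closed manifold}

By the above, $S^n$ has a metric $g_1$ with simple spectral values $\lambda_j$, $j\in J$, for which \eqref{eq:zero} has a nondegenerate zero $(x,y)$ with $x\ne y$. We attach a small copy of $M$. The resulting spectral convergence is well known (compare \cite{Ta}), and we include the argument.

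Take normal coordinates $z$ at a point $q\notin\{x,y\}$. Give $M\setminus\{\mathrm{pt}\}$ a metric $\hat g$ that is isometric to $\{|z|\geq1\}\subset\R^n$ outside a compact connected piece $Y$. Replace the ball $\{|z|<\eps\}\subset S^n$ by $(Y,\eps^2\hat g)$, and interpolate between the Euclidean metric and $g_1$ on $A_\eps=\{\eps\le|z|\le2\eps\}$. This gives a metric $g_\eps$ on $M$.

Since $n\geq2$, functions vanishing near $q$ are dense in $H^1(S^n)$. The min-max principle therefore gives $\limsup_{\eps\to0}\lambda_j(g_\eps)\le\lambda_j(g_1)$.

Conversely, take finitely many orthonormal eigenfunctions $f_\eps$ of $g_\eps$ with bounded eigenvalues. By scaling a fixed extension operator, their restrictions to the complement of $Y$ extend to bounded families in $H^1(S^n)$. Along a subsequence these converge in $L^2(S^n)$, so $\int_{A_\eps}f_\eps^2\to0$. The rescaled Poincar\'e inequality gives
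\[
\int_Yf_\eps^2\le C\eps^2\int_M|df_\eps|^2+C\int_{A_\eps}f_\eps^2\longrightarrow0 .
\]
So the limits are orthonormal. They lie in $H^1$ and solve the eigenvalue equation off $q$, and hence on all of $S^n$.

It follows that $\lambda_j(g_\eps)\to\lambda_j(g_1)$ for all $j$. For $j\in J$ the eigenfunctions converge up to sign, and by elliptic regularity they converge smoothly near $x$ and $y$. For small $\eps$, the map \eqref{eq:zero} for $g_\eps$ therefore has a nondegenerate zero off the diagonal. This proves (2). \qed

\section{Proof of Lemma \ref{lem:key}}\label{sec:key}

A \emph{system} is a finite list of pairs of $\mu_j$-waves, with traces $a_j,b_j$, together with a patch $\Gamma_0$ avoiding their poles. On $\Gamma_0$ put
\[
W_0=\sum_ja_jb_j,\qquad W_1=\sum_j\mu_ja_jb_j,\qquad S=\frac12\sum_j(da_j\otimes db_j+db_j\otimes da_j).
\]
Let $S^\circ=S-\frac1m(\tr S)\gamma$ be the trace-free part of $S$. We consider the three expressions
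\begin{equation}\label{eq:T}
T=\sum_jB_{\mu_j}(a_j,b_j),\qquad T=W_0,\qquad T=S^\circ .
\end{equation}

\subsection{The exceptional set}

Represent each wave of a system by \eqref{eq:param}, with the $\phi_i$ taken from our countable collection and supported in a set that $\Gamma_0$ avoids. Let $\theta$ list the numbers $\mu_j$, the poles, the coefficients of the sources, and the numbers $s_i$. Each pole ranges over $M^\circ$ or over $\partial M$. Formula \eqref{eq:param} makes sense for all nearby $(p,\theta)$, and it defines a tensor field $T(p,\theta)$ on $\Gamma_0$ that depends smoothly on $(p,\theta)$. Countably many such families contain all systems for all $p$.

For $h_0\in C_c^\infty(\Gamma_0)$, let $h$ be the sum of its $G$-translates. Let $\delta T$ be the derivative of $T(p,\theta)$ in the direction given by $h$, with $\theta$ fixed. Define $\cN$ to be the set of $p\in\cP^G$ admitting a system, a representation as above, and an expression $T$ from \eqref{eq:T}, such that $T=0$ on $\Gamma_0$ and the linear map $h_0\mapsto\delta T$ has infinite rank.

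At such a point $(p,\theta)$, for any $d$, we can choose $\dim\theta+d$ point values of components of $T$ whose $p$-derivatives are linearly independent. By the local criterion after Definition \ref{def:codim}, $\cN$ has infinite codimension.

From now on fix $p\in\cP^G\setminus\cN$. Whenever $T=0$ for a system, the map $h_0\mapsto\delta T$ has finite rank. We extend it complex linearly and test it as follows. Take coordinates $z$ on $\Gamma_0$, a constant covector $\xi\ne0$, and $\chi\in C_c^\infty(\Gamma_0)$ equal to $1$ near a closed ball $V$. Put
\[
h_0=\chi E,\qquad E=e^{i\tau z\cdot\xi},\qquad\tau\to+\infty .
\]
Then we have the following principle:
\begin{equation}\label{eq:test}
\text{if $T=0$ and $\delta T=E\big(\tau^st+o(\tau^s)\big)$ uniformly on $V$, then $t=0$ on $V$.}
\end{equation}
Indeed, the fields $\tau^{-s}\delta T$ lie in a finite-dimensional space and tend weakly to $0$ in $L^2(V)$. So they tend to $0$ in norm, while their norms tend to that of $t$. Both $V$ and $\xi$ are arbitrary.

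\subsection{The response to an oscillating perturbation}

Let $v$ be one of the waves, with eigenvalue parameter $\mu$ and trace $a$. The variation does not change the metric near the poles or on the supports of the $\phi_i$. Hence $\dot v$ is smooth on $M$, and it satisfies \eqref{eq:lin1} or \eqref{eq:lin2} with $L-\mu+\Pi$ in place of $L-\mu$. Therefore
\begin{equation}\label{eq:da}
\delta a=\begin{cases}
K\big(2\mu ha+(n-2)\langle dh,da\rangle\big)&\text{(metric)},\\
-\Lambda(ha)-Hha&\text{(Dirichlet)},\\
\Lambda^{-1}\big(\dv_\gamma(h\nabla_\gamma a)+\mu ha\big)&\text{(Neumann)}.
\end{cases}
\end{equation}
Here $\Lambda$ and $\Lambda^{-1}$ denote the Dirichlet-to-Neumann and Neumann-to-Dirichlet maps of $L-\mu+\Pi$. In the second line we used $\delta a=\partial_\nu\dot v+h\partial_\nu^2v$ and $\partial_\nu^2v=-Ha$.

These are classical pseudodifferential operators on $\Gamma$, and $\Pi$ does not affect their symbols. The operator $K$ has principal symbol $|\xi|^{-2}$ and is independent of $\mu$ modulo order $-4$.

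The operator $\Lambda$ has principal symbol $|\xi|$. Its full symbol is found by solving
\[
\Lambda^2+\partial_\nu\Lambda+H\Lambda=-\Delta_\gamma-\mu
\]
modulo smoothing operators on the hypersurfaces parallel to the boundary. This is the factorization of Lee and Uhlmann \cite{LU}, with the constant $\mu$ added. The constant first enters the equation in degree zero. So the symbol of $\Lambda$ is that for $\mu=0$, plus $-\mu/(2|\xi|)$, plus terms of order $-2$. Its parametrix $\Lambda^{-1}$ has principal symbol $|\xi|^{-1}$ and is independent of $\mu$ modulo order $-3$.

When $n=2$, let $z$ be arclength and $D=-i\partial_z$. The operator $|D|$ on the parallel curves satisfies $\partial_\nu|D|=-H|D|$, so it solves the equation for $\mu=0$. Hence in the plane
\begin{equation}\label{eq:planar}
\Lambda=|D|-\tfrac\mu2|D|^{-1}+(\text{order}-2),\qquad
\Lambda^{-1}=|D|^{-1}+\tfrac\mu2|D|^{-3}+(\text{order}-4).
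\end{equation}

For an operator $A$ with symbol $\sigma_A$ we have the standard expansion \cite[\S18.1]{Ho}
\[
E^{-1}A(Ef)\sim\sum_\alpha\frac1{\alpha!}\,\partial_\xi^\alpha\sigma_A(z,\tau\xi)\,(-i\partial_z)^\alpha f .
\]
The translates of $h_0$ other than $h_0$ itself contribute $O(\tau^{-\infty})$ on $V$, because the kernels are smooth off the diagonal.

Put $\rho=\tau|\xi|_\gamma$. Let $\omega$ be the unit vector field dual to $\xi/|\xi|_\gamma$; we use the same letter for this covector. Below, $c$ denotes a function and $R$ a differential operator of order at most one. They may change from line to line, but they do not depend on $\tau$, $\mu$ or the wave. The expansion gives
\begin{align*}
E^{-1}K(Ef)&=\rho^{-2}f+\rho^{-3}(2i\partial_\omega+c)f+O(\tau^{-4}),\\
E^{-1}\Lambda^{-1}(Ef)&=\rho^{-1}f+\rho^{-2}(i\partial_\omega+c)f+O(\tau^{-3}),\\
E^{-1}\Lambda(Ef)&=\rho f-(i\partial_\omega+c)f-\tfrac12\rho^{-1}(\mu+\Delta_\gamma-\partial_\omega^2+R)f+O(\tau^{-2}).
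\end{align*}
On $V$, the arguments of $K$ and $\Lambda^{-1}$ in \eqref{eq:da} are $E((n-2)i\rho\partial_\omega a+2\mu a)$ and $E(i\rho\partial_\omega a+\Delta_\gamma a+\mu a)$. Substituting, we obtain in the metric, Dirichlet and Neumann cases respectively
\begin{align}
E^{-1}\delta a&=(n-2)\rho^{-1}i\partial_\omega a+\rho^{-2}\big(2\mu-2(n-2)\partial_\omega^2+R\big)a+O(\tau^{-3}),\label{eq:M}\\
E^{-1}\delta a&=-\rho a+(i\partial_\omega+c)a+\tfrac12\rho^{-1}\big(\mu+\Delta_\gamma-\partial_\omega^2+R\big)a+O(\tau^{-2}),\label{eq:D}\\
E^{-1}\delta a&=i\partial_\omega a+\rho^{-1}\big(\mu+\Delta_\gamma-\partial_\omega^2+R\big)a+O(\tau^{-2}).\label{eq:N}
\end{align}
These expansions may be differentiated in $z$. We also have $\delta\gamma=O(1)$ in all cases, and $\delta\gamma=2E\gamma$ on $V$ in the metric case.

\subsection{Removing the gradient terms}

\begin{lemma}\label{lem:A}
If a system satisfies $\sum_jB_{\mu_j}(a_j,b_j)=0$, then $W_1=0$ in the metric and Neumann cases, and $W_0=0$ in the Dirichlet case.
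\end{lemma}

\begin{proof}
There is nothing to prove in the Dirichlet case, or in the metric case with $n=2$.

In the Neumann case, $T=W_1-\tr S$. By \eqref{eq:N}, $\delta W_1=O(1)$ and $d(\delta a)=E(-\rho(\partial_\omega a)\omega+O(1))$. So
\[
\delta T=E\big(2\rho S(\omega,\omega)+O(1)\big).
\]
By \eqref{eq:test}, $S=0$, and hence $W_1=0$.

In the metric case with $n\ge3$, $T=nW_1-(n-2)\tr S$. By \eqref{eq:M}, $\delta W_1=O(\tau^{-1})$. Including the variation of $\gamma$ in the trace, we have
\[
\delta(\tr S)=E\big(-2(n-2)S(\omega,\omega)-2\tr S+O(\tau^{-1})\big).
\]
So $(n-2)S(\omega,\omega)+\tr S=0$ for every unit vector $\omega$. Summing over an orthonormal basis gives $\tr S=0$, and hence $W_1=0$.
\end{proof}

\subsection{Multiplying by the eigenvalue}

\begin{lemma}\label{lem:B}
If a system satisfies $W_0=0$, then $W_1=0$. If in addition all the $\mu_j$ are equal, then $\tr S=0$.
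\end{lemma}

\begin{proof}
Differentiating $W_0=0$ in $z$ shows that for every first-order operator $R$ and every vector field $X$,
\begin{equation}\label{eq:cancel}
\sum_j(b_jRa_j+a_jRb_j)=0,\qquad\sum_j(b_jX^2a_j+a_jX^2b_j)=-2S(X,X).
\end{equation}
So in $\delta W_0=\sum_j(b_j\delta a_j+a_j\delta b_j)$, only the terms of \eqref{eq:M}--\eqref{eq:N} that contain $\mu$ or second derivatives survive, apart from the remainders.

\emph{The metric case.} We get
\[
\delta W_0=E\Big(4\rho^{-2}\big(W_1+(n-2)S(\omega,\omega)\big)+O(\tau^{-3})\Big).
\]
By \eqref{eq:test} and summation over an orthonormal basis, $nW_1+(n-2)\tr S=0$. On the other hand, the waves solve their equations on $\Gamma_0$, so $0=\Delta W_0=2\tr S-2W_1$. Hence $W_1=\tr S=0$.

\emph{The Dirichlet and Neumann cases.} We get
\[
\delta W_0=E\Big(\kappa\rho^{-1}\big(W_1-\tr S+S(\omega,\omega)\big)+O(\tau^{-2})\Big),
\]
with $\kappa=1$ and $\kappa=2$ respectively. By \eqref{eq:test}, $S(\omega,\omega)$ is independent of the unit vector $\omega$. Thus, for some function $\zeta$,
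\begin{equation}\label{eq:iso}
S=\zeta\gamma,\qquad W_1=(m-1)\zeta .
\end{equation}

Suppose first that $m\geq2$. Then the system satisfies $S^\circ=0$, and we test this new identity. In the Dirichlet case, \eqref{eq:D} gives
\[
d(\delta a)=E\big(-\rho(\partial_\omega a)\omega-\rho\,da+a\eta_\tau+O(1)\big),
\]
where the one-form $\eta_\tau$ does not depend on the wave. In the Neumann case only the first term and the remainder appear. The contribution of $\eta_\tau$ to $\delta S$ is a symmetric product with $dW_0=0$. Using \eqref{eq:iso}, we see that $E^{-1}\delta S$ equals $-2\rho\zeta\,\omega\otimes\omega$, plus a multiple of $\gamma$, plus $O(1)$. Since $\delta\gamma=O(1)$,
\[
\delta S^\circ=E\Big(-2\rho\zeta\big(\omega\otimes\omega-\tfrac1m\gamma\big)+O(1)\Big).
\]
The tensor $\omega\otimes\omega-\frac1m\gamma$ is nonzero. So \eqref{eq:test} gives $\zeta=0$, and hence $W_1=0$ and $S=0$.

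Now suppose that $m=1$. Then $W_1=0$ by \eqref{eq:iso}. Assume that all the $\mu_j$ equal $\mu$. Let $z$ be arclength and $\xi=1$, so that conjugation by $E$ replaces $|D|$ by $\tau+D$. We insert \eqref{eq:planar} into \eqref{eq:da}. We work modulo $O(\tau^{-4})$ and modulo terms in which $a$ is differentiated at most once. The latter now have the same coefficients for all the waves, so they cancel by \eqref{eq:cancel}. In the Dirichlet case,
\[
E^{-1}\delta a\equiv\tfrac\mu2(\tau+D)^{-1}a\equiv\tfrac\mu2\tau^{-3}D^2a .
\]
In the Neumann case the argument of $\Lambda^{-1}$ is $E(\mu a-(\tau+D)Da)$, so
\[
E^{-1}\delta a\equiv\mu(\tau+D)^{-1}a-\tfrac\mu2(\tau+D)^{-2}Da\equiv2\mu\tau^{-3}D^2a .
\]
By \eqref{eq:cancel}, $\delta W_0=E(\kappa'\mu\tau^{-3}\tr S+O(\tau^{-4}))$, with $\kappa'=1$ and $\kappa'=4$ respectively. Since $\mu>0$, \eqref{eq:test} gives $\tr S=0$.
\end{proof}

\subsection{Conclusion of the proof}

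Suppose that $\sum_jB_{\mu_j}(a_j,b_j)=0$ on $\Gamma_0$. For each integer $r\geq 0$, multiplying the second wave of the $j$th pair by $\mu_j^r$ gives another system. Lemma \ref{lem:A} and repeated use of Lemma \ref{lem:B} therefore yield
\[
\sum_j\mu_j^ra_jb_j=0\qquad\text{for all }r\ge1 .
\]
The $\mu_j$ are positive. By the Vandermonde determinant, $\sum_{\mu_j=\mu}a_jb_j=0$ for each $\mu$. Applying the second assertion of Lemma \ref{lem:B} to the pairs with $\mu_j=\mu$ gives $\sum_{\mu_j=\mu}\langle da_j,db_j\rangle=0$. This proves Lemma \ref{lem:key}. \qed

\section{Further directions}\label{sec:further}

\subsection{Finite-dimensional families}
Our argument needs perturbations of arbitrarily high frequency. It does not apply to triangles or to hyperbolic surfaces, where the counterexamples of \cite{DMS,FKX} occur.

\subsection{Symmetry}
For nontrivial $G$ we have not shown that the exceptional set in Theorem \ref{thm:codim} is nowhere dense. This would require a version of the six cases in Section \ref{sec:main} near the singular orbits. We have also not treated groups of positive dimension.

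\subsection{An unknown room}
All our results assume that the manifold is known. The following stronger statement is not addressed by our method, since the competing manifolds form an infinite-dimensional family.

\begin{question}
For a generic pair $(g,x)$, does $N_x$ determine $(M,g,x)$ among all pointed compact Riemannian manifolds?
\end{question}

\end{document}
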